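\documentclass[11pt]{amsart}

\usepackage{palatino}
\usepackage{amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CC{\mathbb{C}}
\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\hh{\mathfrak{H}}
\def\bb{\mathfrak{B}}
\def\hS{\widehat{S}}
\def\hF{\widehat{\mathcal{F}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Pointed $K3$ surfaces of genus 22]{The unirationality of the moduli space of $5$-pointed $K3$ surfaces of genus 22}
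\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By realizing the general $K3$ surface of genus $22$ birationally as the zero locus of a section of a rank two sheaf on the quintic del Pezzo fourfold, we prove that the moduli space $\F_{22,n}$ of $n$-pointed $K3$ surfaces of genus $22$ is unirational if and only if $n\leq 5$, and that $\F_{22,1}$ is rational.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F_{g,n}$ be the moduli space of primitively polarized complex $K3$ surfaces $(S,H)$ of degree $2g-2$ with $n$ ordered marked points. It is irreducible of dimension $19+2n$. The space $\F_g=\F_{g,0}$ is of general type for $g>62$ by \cite{GHS}. For many small $g$ it is unirational, thanks to the projective models that Mukai built out of vector bundles, see for instance \cite{M2}, \cite{M3}; Meng \cite{Me1}, \cite{Me2} has recently found such models in genus $15$ and $21$. Marked points work against unirationality. Ma \cite{Ma} identified canonical forms on $\F_{g,n}$ with cusp forms of weight $19+n$, and used Borcherds products to give in each genus an explicit number of points from which on the Kodaira dimension is non-negative. One would like to know whether $\F_{g,n}$ stays unirational all the way up to this number. Results in this direction can be found in \cite{FV1}, \cite{Ba} and \cite{Ma}.

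\vskip 3pt

In genus $22$, Farkas and Verra \cite{FV2} proved that $\F_{22,1}$ is unirational, starting from Lai's work \cite{L} on nodal scrolls in cubic fourfolds of discriminant $42$. On the other side, $\F_{22,n}$ has non-negative Kodaira dimension for $n\geq 6$ by \cite[Theorem 1.3]{Ma}. We close the gap between these two results.

\begin{theorem}\label{main}
The moduli space $\F_{22,n}$ is unirational if and only if $n\leq 5$.
\end{theorem}

The construction is independent of \cite{FV2}, and it also sharpens the theorem of Farkas and Verra for a single marked point.

\begin{theorem}\label{rat}
The universal $K3$ surface $\F_{22,1}$ is rational. The space $\F_{22,5}$ admits a dominant rational map $\PP^{29}\dashrightarrow \F_{22,5}$ of degree $5$.
\end{theorem}

We do not decide whether $\F_{22,n}$ is rational for $n=0$ or for $2\leq n\leq 5$.

\vskip 4pt

Let us describe the geometry behind these statements. A surface $[S,H]\in \F_{22}$ with $\Pic(S)=\mathbb Z\cdot H$ carries two rigid stable bundles $F$ and $G$, with Mukai vectors $(2,H,11)$ and $(5,2H,17)$. The stable bundles $E$ with Mukai vector $(3,H,7)$ form a second $K3$ surface $\hS$ of genus $22$. The surfaces $S$ and $\hS$ are related by the space $\Sigma$ of exact sequences
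$$0\longrightarrow E\longrightarrow G\longrightarrow F\longrightarrow \CC_x\longrightarrow 0,$$
which comes with two projections:
$$\xymatrix{
 & \Sigma \ar[dl]_{p} \ar[dr]^{q} & \\
 S & & \hS
}$$
We denote by $W\subseteq \PP^7$ the quintic del Pezzo fourfold. It consists of the planes in a $5$-dimensional vector space $V$ that are isotropic for a general pencil $\Pi\subseteq \bigwedge^2V^{\vee}$.

\begin{theorem}\label{model}
The space $\Sigma$ is an irreducible surface, of degree $5$ over both $S$ and $\hS$. A general $E\in \hS$ determines a subscheme $Z\subseteq S$ of length $4$, disjoint from the five distinct points $x_1,\ldots,x_5$ of $p(q^{-1}(E))$. The sections of $F\otimes \I_Z$ embed the blow-up $U$ of $S$ along $Z\cup\{x_1,\ldots,x_5\}$ in $W$, as a surface of degree $21$.
\end{theorem}

Non-minimal $K3$ surfaces of genus $22$ and degree $21$ in $W$ were discovered by Russo and Staglian\`o \cite{RS}, with the help of computer algebra, in their proof of the rationality of cubic fourfolds of discriminant $42$. They lead to explicit equations for the general member of $\F_{22}$, see \cite{St}. We need an intrinsic construction of these surfaces, and we obtain it by the vector bundle methods of Mukai \cite{M1}, Lazarsfeld \cite{La} and Yoshioka \cite{Y}, without computer calculations. The pair $(E,F)$ is also used in \cite{Me2}, to embed $S$ in a moduli space of quiver representations.

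\vskip 4pt

The surfaces $U\subseteq W$ form a $29$-dimensional family $\hh$, and $\hh/\Aut(W)$ is birational to $\F_{22,1}$. To parametrize $\hh$, we compute the cohomology of the ideal sheaf of $U$ against Kuznetsov's exceptional collection on $W$. The result is encoded in a point of the variety
$$\bb:=\Bigl\{(M,A):\ M\in \Gr(2,V),\ \ A\in \Gr\bigl(5,\ \mathrm{Ker}(V\otimes M\rightarrow \Pi^{\vee})\bigr)\Bigr\}.$$
This is a $\Gr(5,8)$-bundle over $\Gr(2,5)$, hence a rational variety of dimension $21$.

\begin{theorem}\label{bundle}
There is a dominant $\Aut(W)$-equivariant rational map $\beta\colon \hh\dashrightarrow \bb$. For a general $b\in \bb$ there is a rank two sheaf $\R_b$ on $W$ with $h^0(W,\R_b)=9$, such that taking zero loci identifies $\PP H^0(W,\R_b)$ birationally with $\beta^{-1}(b)$.
\end{theorem}

Passing through a point of $W$ imposes two linear conditions on a section of $\R_b$, so we can prescribe \emph{four} general points of $U$. The \emph{fifth} marked point is one of the points $x_i$. It is a general point of $S$, because $\Sigma$ dominates $S$. Moreover, choosing it puts no condition on the section: the points $x_i$ correspond to the five decomposable tensors in $A\subseteq V\otimes M$, and the cover of $\bb$ on which one of these tensors is marked is again rational. This gives Theorem \ref{main}.

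\section{$K3$ surfaces of genus $22$ via stable bundles}

Throughout this section and the next, $S$ is a $K3$ surface with $\Pic(S)=\mathbb Z\cdot H$ and $H^2=42$.

\subsection{Stable sheaves.}
For a sheaf $B$ of rank $r$ with $c_1(B)=dH$ and $\chi(B)=r+s$, we write $v(B)=(r,d,s)$. We call $d$ the degree and $d/r$ the slope of $B$. Riemann--Roch reads
$$\chi(B,B')=rs'+r's-42dd'.$$
By a \emph{stable} sheaf we mean a torsion free slope stable sheaf. Such a sheaf has $\chi(B,B)\leq 2$, that is,
\begin{equation}\label{mukai}
rs\leq 21d^2+1.
\end{equation}
Conversely, if $r>0$ is prime to $d$ and (\ref{mukai}) holds, stable sheaves with these invariants exist. There is exactly one if $rs=21d^2+1$, and they form a $K3$ surface if $rs=21d^2$; see \cite{M1} and \cite[Chapter 10]{Hu}. We thus have unique stable sheaves $F$ and $G$, and a $K3$ surface $\hS$ of stable sheaves $E$, with
$$v(E)=(3,1,7),\qquad v(G)=(5,2,17),\qquad v(F)=(2,1,11).$$
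All of them are locally free, since otherwise their double duals would violate (\ref{mukai}).

The next statement is \cite[Lemma 2.1]{Y}. We include the proof, whose last step will be used again.

\begin{lemma}\label{farey}
Let $B_1$ and $B_2$ be stable sheaves of ranks $r_1,r_2$ and degrees $d_1,d_2$, with $B_1$ locally free and $r_1d_2-r_2d_1=1$. Then the middle term of a non-split extension $0\rightarrow B_1\rightarrow B\rightarrow B_2\rightarrow 0$ is stable.
\end{lemma}

\begin{proof}
Otherwise $B$ has a stable subsheaf $D$ of rank less than $r_1+r_2$ and of slope greater than $d_1/r_1$. The map $D\rightarrow B_2$ is nonzero. A fraction strictly between $d_1/r_1$ and $d_2/r_2$ has denominator at least $r_1+r_2$, so $D$ and $B_2$ have the same slope. Hence $D\rightarrow B_2$ is injective with cokernel of finite length. The extension splits over $D$, so its class comes from $\Ext^1(B_2/D,B_1)=0$, a contradiction.
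\end{proof}

Let $B$ be stable with $v(B)=(r,1,s)$, so that $H^2(B)=0$. If $h^1(B)>0$, a non-split extension of $B$ by $\OO_S$ is stable and has $h^1$ smaller by one. Repeating this and applying (\ref{mukai}), we find
\begin{equation}\label{BN}
\bigl(r+h^1(B)\bigr)\bigl(s+h^1(B)\bigr)=\bigl(r+h^1(B)\bigr)\bigl(h^0(B)-r\bigr)\leq 22.
\end{equation}

\begin{proposition}\label{basic}
The following hold for every $E\in \hS$.
\begin{enumerate}
\item The spaces $\Hom(E,G)$, $\Hom(G,F)$, $\Hom(E,F)$ have dimensions $2$, $5$, $5$, and the corresponding higher $\Ext$ groups vanish.
\item The bundle $E$ is globally generated, with $h^0(E)=10$ and $h^1(E)=0$.
\item The multiplication map $H^0(E)\otimes H^0(E)\rightarrow H^0(E\otimes E)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The groups $\Ext^2$ vanish by Serre duality and stability. By Serre duality and Lemma \ref{farey}, a nonzero $\Ext^1$ would give a stable sheaf with vector $(8,3,24)$, $(7,3,28)$ or $(5,2,18)$, contrary to (\ref{mukai}). Now apply Riemann--Roch.

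(2) Inequality (\ref{BN}) gives $h^1=0$ both for $E$ and for every subsheaf of colength one in $E$. Thus $E$ has $10$ sections, and each such subsheaf has only $9$.

(3) Let $E'$ be the dual of the kernel of $H^0(E)\otimes \OO_S\rightarrow E$, so $v(E')=(7,1,3)$. The bundle $E'$ is globally generated and $\Hom(E',\OO_S)=0$. Hence its nonzero torsion free quotients have positive degree, and $E'$ is stable. It is enough to show that $\Ext^1(E',E)\cong \Ext^1(E,E')^{\vee}$ vanishes.

Suppose $0\rightarrow E'\rightarrow B\rightarrow E\rightarrow 0$ is non-split. As $v(B)=(10,2,10)$ violates (\ref{mukai}), there is a saturated stable subsheaf $D\subsetneq B$ of slope at least $1/5$. Every nonzero torsion free quotient of $B$ has positive degree. Therefore $D$ and $B/D$ both have degree one, and $B/D$ is stable too. The map $D\rightarrow E$ is nonzero, so $D$ has rank $r\in\{3,4,5\}$. If $r=3$, the extension splits as in Lemma \ref{farey}. If $r=4$ or $r=5$, then (\ref{mukai}) applied to $D$ and $B/D$ gives
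$$10\leq \Bigl\lfloor \frac{22}{r}\Bigr\rfloor+\Bigl\lfloor \frac{22}{10-r}\Bigr\rfloor=8,$$
which is absurd.
\end{proof}

\begin{proposition}\label{maps}
Let $E\in \hS$.
\begin{enumerate}
\item A nonzero map $\gamma\colon E\rightarrow G$ is injective, and its cokernel $C_{\gamma}$ is stable with vector $(2,1,10)$. Either $C_{\gamma}$ is locally free and $\Hom(C_{\gamma},F)=0$, or $C_{\gamma}$ is a subsheaf of colength one in $F$ and $\Hom(C_{\gamma},F)=\CC$.
\item If a nonzero map $u\colon G\rightarrow F$ is not surjective, then its cokernel has length one and its kernel belongs to $\hS$.
\item There is a linear injection $\gamma\mapsto s_{\gamma}$ from $\Hom(E,G)$ to $H^0(E)$, unique up to a scalar, such that $\gamma(s_{\gamma'})=\gamma'(s_{\gamma})$ for all $\gamma,\gamma'$. The common zero scheme $Z$ and the degeneracy scheme $\Gamma$ of this pencil of sections have lengths $4$ and $17$, and there are exact sequences
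\begin{gather}
0\longrightarrow G^{\vee}\longrightarrow (E^{\vee})^{\oplus 2}\longrightarrow \I_Z\longrightarrow 0, \label{seqZ}\\
0\longrightarrow \OO_S^{\oplus 2}\longrightarrow E\longrightarrow \I_{\Gamma}(H)\longrightarrow 0. \label{seqG}
\end{gather}
Moreover, for $\gamma\neq 0$ one has
\begin{equation}\label{resid}
\I_Z/s_{\gamma}(E^{\vee})\cong \mathcal{E}xt^1(C_{\gamma},\OO_S).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The image of $\gamma$ has slope in $[1/3,2/5]$, so it has rank $3$. Its saturation still has degree one and $E$ is locally free, so $C_{\gamma}$ is torsion free. Rank one torsion free quotients of $G$ have positive degree, hence $C_{\gamma}$ is stable. If it is not locally free, (\ref{mukai}) forces $C_{\gamma}^{\vee\vee}\cong F$. Conversely, a nonzero map $C_{\gamma}\rightarrow F$ is injective with cokernel of length one.

(2) The image of $u$ has slope in $[2/5,1/2]$, so it has finite colength $c\geq 1$ in $F$. The kernel has vector $(3,1,6+c)$. It is stable, because subsheaves of $G$ of rank at most two have non-positive degree. By (\ref{mukai}) we get $c=1$.

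(3) Choose a basis $\gamma,\gamma'$ of $\Hom(E,G)$. The image of $(\gamma,\gamma')\colon E^{\oplus 2}\rightarrow G$ has slope in $[1/3,2/5]$, and by (1) it has rank greater than $3$. So it has rank $5$ and degree $2$. The kernel is reflexive of rank one and degree zero, hence trivial. We denote a generator by $(s_{\gamma'},-s_{\gamma})$ and extend $s$ linearly. The required relation is alternating in $\gamma,\gamma'$, so it holds for all pairs. Together with (1) it shows that $s$ is injective.

Dualizing yields (\ref{seqZ}), and comparing Mukai vectors shows that $Z$ has length $4$. Dividing (\ref{seqZ}) by the second summand $E^{\vee}$ identifies $\I_Z/s_{\gamma}(E^{\vee})$ with the cokernel of $\gamma^{\vee}$, which is (\ref{resid}). Finally, subsheaves of $E$ of rank at most two have non-positive degree. Hence two linearly independent sections of $E$ are pointwise independent outside a finite set. This gives (\ref{seqG}), and $\Gamma$ has length $c_2(E)=17$.
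\end{proof}

\subsection{A correspondence between $S$ and $\hS$.}
Let $\PP(F)\rightarrow S$ be the threefold of length one quotients of $F$, and let $\xi$ be its tautological class.

\begin{definition}
We denote by $\Sigma\subseteq \PP(F)\times \PP \Hom(G,F)$ the scheme of pairs $(F\twoheadrightarrow \CC_x,[u])$ such that the composition $G\stackrel{u}\rightarrow F\rightarrow \CC_x$ vanishes.
\end{definition}

Thus $\Sigma$ is the zero scheme of a section of a rank $5$ bundle on a sevenfold. We write $p\colon \Sigma\rightarrow S$ for the projection. By Proposition \ref{maps}, the map $u$ sends $G$ onto the kernel of $F\rightarrow \CC_x$. The sheaves $\mathrm{Ker}(u)$ therefore form a flat family and define a morphism $q\colon \Sigma\rightarrow \hS$. The points of $q^{-1}(E)$ correspond to those $[\gamma]$ for which $C_{\gamma}$ is not locally free. These are the roots of the binary quintic
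$$\delta_E(\gamma):=\det\Bigl(\Hom(G,F)\stackrel{\circ\, \gamma}\longrightarrow \Hom(E,F)\Bigr),$$
since the kernel of the displayed map is $\Hom(C_{\gamma},F)$.

\begin{proposition}\label{sigma}
The scheme $\Sigma$ is an irreducible, generically reduced surface. Both $p$ and $q$ have degree $5$.
\end{proposition}

\begin{proof}
First, $\delta_E$ is never identically zero. Otherwise the one-dimensional spaces $\Hom(C_{\gamma},F)$ would form a line bundle $\OO(-a)$ on $\PP^1=\PP\Hom(E,G)$. We would get a complex
$$0\longrightarrow E\boxtimes \OO(-1)\longrightarrow G\boxtimes \OO\longrightarrow F\boxtimes \OO(a)\longrightarrow 0$$
on $S\times \PP^1$, exact outside a curve, and taking determinants would give $2a=3$. Hence $q$ is finite and surjective. It follows that $\Sigma$ has pure dimension two and that each component dominates $\hS$. In particular, no component is uniruled.

The image of $\Sigma$ in $\PP(F)$ is therefore a divisor, namely the degeneracy divisor $\Delta\in |5\xi-2H|$ of $\Hom(G,F)\otimes \OO\rightarrow G^{\vee}(\xi)$. We claim that $\Delta$ is integral. A prime divisor of class $a\xi-bH$ gives a section of the semistable bundle $\Sym^aF(-bH)$, so $2b\leq a$. If $2b=a$, the discriminant of this section is a nonzero constant. The divisor is then a connected \'etale cover of $S$ of degree $a\geq 2$, which is impossible. So $2b<a$. This implies $5b<2a$ for $a\leq 4$, and $5b\leq 2a$ for $a=5$. Consequently $5\xi-2H$ is not a sum of two or more classes of prime divisors, which proves the claim.

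The scheme-theoretic fibers of $\Sigma\rightarrow \Delta$ are linear spaces. As no component of $\Sigma$ is uniruled, $\Sigma$ is irreducible. Over the dense open set where the corank is one, $\Sigma\rightarrow \Delta$ is an isomorphism of schemes. Thus $\Sigma$ is generically reduced and $\deg(p)=5$.

By generic smoothness, $q$ is \'etale over a general $E$. It remains to see that $\delta_E$ then has simple roots. Suppose $\gamma$ is a multiple root, let $u\neq 0$ satisfy $u\circ\gamma=0$, and complete $\gamma$ to a basis $\gamma,\gamma'$. Since the corank at $\gamma$ is one, there is $u'$ with
$$(u+\epsilon u')\circ(\gamma+\epsilon\gamma')=0\quad \mbox{over } \CC[\epsilon]/(\epsilon^2).$$
The induced map from $\mathrm{Coker}(\gamma+\epsilon\gamma')$ to $F[\epsilon]$ is injective on the closed fiber. Hence it is injective, and its cokernel is flat of relative length one. This defines a tangent vector to $\Sigma$ along which the family of kernels is the trivial family $E[\epsilon]$, so the vector is killed by $dq$. It is nonzero, for $u'\in \CC u$ would give $u\circ \gamma'=0$, while the images of $\gamma$ and $\gamma'$ span $G$ generically. This is a contradiction.
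\end{proof}

From now on $E\in \hS$ is general. We denote by $\gamma_1,\ldots,\gamma_5$ the roots of $\delta_E$, by $x_i$ the singular point of $C_{\gamma_i}$, and we set $X:=\{x_1,\ldots,x_5\}=p(q^{-1}(E))$.

\begin{proposition}\label{gamma}
The points $x_1,\ldots,x_5$ are distinct and do not lie on $Z$. The scheme $Z$ is a local complete intersection, and $\I_{\Gamma}=\I_Z^2\cdot \I_X$.
\end{proposition}

\begin{proof}
For $x\in S$, consider the pencil of linear maps
\begin{equation}\label{pencil}
s_{\gamma}\colon E^{\vee}\otimes \CC_x\longrightarrow \I_Z\otimes \CC_x.
\end{equation}
By (\ref{resid}), it fails to be surjective exactly at those $[\gamma_i]$ with $x_i=x$. Its maximal minors have degree at most three, so the $x_i$ are not all equal. The degree of $(p,q)\colon \Sigma\rightarrow S\times \hS$ onto its image divides $5$, hence it is one and the $x_i$ are distinct. They cannot all lie on $Z$, which has length $4$. Since $\Sigma$ is irreducible and $E$ is general, none of them does.

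Now let $x\in Z$. Every nonzero member of (\ref{pencil}) is surjective. The target cannot have dimension three, because a binary cubic has a root. Thus $\I_Z=(f,g)$ near $x$. A pencil of $2\times 3$ matrices of constant rank two has a unique Kronecker normal form. So, for suitable generators and a suitable frame of $E$, the two sections in (\ref{seqG}) are congruent modulo $\mathfrak m_x\I_Z$ to the rows of
$$\begin{pmatrix} f&g&0\\ 0&f&g\end{pmatrix}.$$
By Nakayama's lemma, $\I_{\Gamma}=\I_Z^2$ near $Z$. This part of $\Gamma$ has length $12$. By (\ref{resid}) the section $s_{\gamma_i}$ vanishes at $x_i$, so $X\subseteq \Gamma$. As $\Gamma$ has length $17$, the result follows.
\end{proof}

\section{From $K3$ surfaces to the del Pezzo fourfold}

\subsection{The quintic del Pezzo fourfold.}\label{sec:W}
Let $V$ be a $5$-dimensional vector space. We write the tautological sequence on $\Gr(2,V)$ as
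$$0\longrightarrow \K^{\vee}\longrightarrow V\otimes \OO\longrightarrow \Q\longrightarrow 0,$$
so that $\K^{\vee}(1)=\K$ and $\bigwedge^2\Q=\Q^{\vee}(1)$. A subspace of $\bigwedge^2V^{\vee}$ containing no form of rank two has dimension at most three. It cuts out a smooth linear section of the expected dimension, with Picard group generated by $\OO(1)$.

All pencils $\Pi$ with this property are equivalent under $GL(V)$. We may therefore take $V=T\oplus \Sym^2T$ with $\dim T=2$, and $\Pi=\{\omega_t:t\in T\}$, where both summands are isotropic and
$$\omega_t(t',c)=\langle tt',c\rangle \quad \mbox{for } t'\in T,\ c\in \Sym^2T.$$
Here $\langle\ ,\ \rangle$ is the $SL(T)$-invariant form on $\Sym^2T$. The kernel of $\omega_t$ is spanned by $t^2$. Thus the $\Pi$-orthogonal $m^{\perp}$ of a nonzero vector $m\in V$ has dimension $3$, unless $[m]$ lies on the conic $\{[t^2]\}$, where it has dimension $4$.

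Let $W\subseteq \PP^7$ be the fourfold cut out by $\Pi$, so $\omega_W=\OO_W(-3)$. We have a decomposition of $GL(T)$-modules
\begin{equation}\label{CG}
\Hom(T,\Sym^2T)=\bigl(\Sym^3T\otimes \det T^{\vee}\bigr)\oplus T.
\end{equation}
The graphs of the maps in the first summand form an open subset of $W$, so $W$ is rational. The group $\Aut(W)$ is the stabilizer of $\Pi$ in $PGL(V)$, and
\begin{equation}\label{aut}
\Aut(W)=\CC^4\rtimes GL(T),
\end{equation}
see \cite{PV}. Here $GL(T)$ acts on $V$ in the natural way, and $\CC^4$ consists of the maps $\mathrm{id}+f$ with $f$ in the first summand of (\ref{CG}).

The pencil induces a map of bundles on $W$
\begin{equation}\label{QK}
\Q\longrightarrow \Pi^{\vee}\otimes \K,
\end{equation}
whose kernel at $\Lambda\in W$ is $\Lambda^{\perp}/\Lambda$. A $\Pi$-isotropic subspace of dimension three contains the kernel of each $\omega_t$, so it equals $\Sym^2T$. Hence (\ref{QK}) is injective on fibers outside the plane $\Gr(2,\Sym^2T)$.

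Finally, Bott's theorem and the Koszul complex of $W$ show that for $a\leq 2$ and $k\geq 0$ the bundle $\Sym^a\K(k)$ has no higher cohomology on $W$, and that its sections are restrictions of sections on $\Gr(2,V)$. In particular $H^0(W,\K)=V^{\vee}$ and
\begin{equation}\label{KK}
H^0(W,\K\otimes \K)=(V^{\vee}\otimes V^{\vee})/\Pi.
\end{equation}

\subsection{The embedding.}
We return to the pair $(S,E)$. Tensoring (\ref{seqZ}) with $F$ and using Proposition \ref{basic}, we see that $F\otimes \I_Z$ has no higher cohomology. Its space of sections has dimension $5$ and is spanned by the sections $\phi(s_{\gamma})$ with $\phi\in \Hom(E,F)$. We set
$$V^{\vee}:=H^0(S,F\otimes \I_Z),$$
and denote by $F'\subseteq F\otimes \I_Z$ the subsheaf generated by $V^{\vee}$.

\begin{lemma}\label{basis}
There is a basis $y_1,\ldots,y_5$ of $V^{\vee}$ such that $y_i(x_j)=0$ if and only if $i\neq j$. Moreover $(F\otimes \I_Z)/F'\cong \OO_X$.
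\end{lemma}

\begin{proof}
Choose nonzero maps $u_i\colon G\rightarrow F$ with $u_i\circ \gamma_i=0$, and choose $\gamma_0$ with $\delta_E(\gamma_0)\neq 0$. The $u_i$ are eigenvectors of a pencil for five distinct eigenvalues, so they form a basis of $\Hom(G,F)$. Hence the maps $\phi_i:=u_i\circ \gamma_0$ form a basis of $\Hom(E,F)$. We have
$$\phi_i(s_{\gamma_i})=u_i\bigl(\gamma_i(s_{\gamma_0})\bigr)=0,$$
so the sections $y_i:=\phi_i(s_{\gamma_0})$ span $V^{\vee}$. For $j\neq i$, the section $s_{\gamma_0}$ is a combination of $s_{\gamma_i}$ and $s_{\gamma_j}$. Thus $y_i$ is a multiple of $\phi_i(s_{\gamma_j})$ and vanishes at $x_j$.

By stability, two independent sections of $F$ are generically independent. So $F'$ has rank two. Being globally generated and non-trivial, it has degree one, and hence finite colength $c$ in $F$. The scheme $Z$ contributes at least $8$ to $c$, and each $x_j$ contributes at least $1$. On the other hand $F'$ is stable, with $h^0(F')=5$ and $h^1(F')=c-8$. Then (\ref{BN}) reads $3(c-6)\leq 22$, that is, $c\leq 13$. So all contributions are minimal, and in particular $y_j(x_j)\neq 0$.
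\end{proof}

Let $\pi\colon U\rightarrow S$ be the blow-up of $Z\cup X$. We shall not need to know that $Z$ is reduced. The surface $U$ is integral and, locally over $S$, it is a hypersurface of degree one in $S\times \PP^1$. Hence its exceptional divisor $D$ satisfies $R\pi_*\OO_U(-kD)=\I_{Z\cup X}^k$ for $k\geq 0$.

Locally $F'$ is isomorphic to $\I_Z^{\oplus 2}$ near $Z$ and to $\OO_S\oplus \mathfrak m_{x_i}$ near $x_i$. Therefore $\K_U:=\pi^*F'/\mathrm{torsion}$ is a rank two bundle generated by $V^{\vee}$. Setting $\OO_U(1):=\det \K_U$, we obtain from Proposition \ref{gamma} that
\begin{equation}\label{push}
R\pi_*\OO_U(k)=\I_{\Gamma}^k(kH),\qquad R\pi_*\K_U(k)=\I_{\Gamma}^k\cdot F'(kH)\qquad (k\geq 0).
\end{equation}
In particular, (\ref{seqG}) gives $h^0(\OO_U(1))=8$ and $h^1(\OO_U(1))=2$. Also $\OO_U(1)$ has self-intersection $42-4\cdot 4-5=21$.

\begin{proof}[Proof of Theorem \ref{model}]
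After Propositions \ref{sigma} and \ref{gamma}, only the embedding remains. Let $\zeta\subseteq U$ be a subscheme of length two. Since $\OO_U(1)$ is very ample relative to $\pi$, the sheaf $B:=\pi_*\I_{\zeta}(1)$ has colength two in $\I_{\Gamma}(H)$, so $\chi(B)=4$. If $h^0(B)\geq 7$, then $h^1(B)\geq 3$, contrary to (\ref{BN}). Hence $h^0(B)=6$ and $\OO_U(1)$ is very ample.

The bundle $\K_U$ thus defines a finite morphism $U\rightarrow \Gr(2,V)$. The kernel of $\bigwedge^2V^{\vee}\rightarrow H^0(\OO_U(1))$ contains no form of rank two, by the stability of $F$, so it has dimension two or three. In the second case $U$ would map onto a divisor in a smooth threefold of degree $5$ with Picard group $\mathbb Z\cdot \OO(1)$. This is impossible because $5$ does not divide $21$. So the kernel is a pencil, which we identify with $\Pi$. The morphism $U\rightarrow W\subseteq \PP^7$ is then given by the complete system $|\OO_U(1)|$ and is an embedding.
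\end{proof}

\subsection{The cohomology of the ideal sheaf.}
We regard $U$ as a surface in $W$, with ideal sheaf $\I_U$. The ideal $\I_Z^k$ has colength $4\binom{k+1}{2}$, so (\ref{push}) yields
$$\chi(\OO_U(k))=\tfrac12(21k^2-13k+4),\qquad \chi(\K_U(k))=21k^2+8k.$$
Using the Koszul complex of $W$ for the middle row, we arrive at the following table:
\begin{equation}\label{table}
\begin{array}{c|ccccccc}
\mathcal E&\OO&\K&\OO(1)&\K(1)&\OO(2)&\K(2)&\OO(3)\\ \hline
h^0(W,\mathcal E)&1&5&8&30&31&100&85\\
\chi(U,\mathcal E_U)&2&0&6&29&31&100&77
\end{array}
\end{equation}
By (\ref{push}), the sheaves $\K_U$ and $\OO_U(1)$ have no $H^2$. As $U$ is a surface, the same is true of their tensor products with globally generated bundles, and of all quotients of these. We set
$$A:=H^1(\K_U),\qquad M:=H^1(\OO_U(1)),\qquad N:=H^1(\K_U(1)).$$
A section $y\in V^{\vee}$ gives maps $y\wedge -\colon \K\rightarrow \OO(1)$ and $y\colon \OO(1)\rightarrow \K(1)$, and hence maps $A\rightarrow M$ and $M\rightarrow N$. Let $e_1,\ldots,e_5$ be the basis of $V$ dual to $y_1,\ldots,y_5$.

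\begin{lemma}\label{mult}
There are a basis $a_1,\ldots,a_5$ of $A$ and pairwise linearly independent vectors $m_1,\ldots,m_5\in M$ such that $y\cdot a_i=y(e_i)\,m_i$ for all $y\in V^{\vee}$. The map $V^{\vee}\otimes M\rightarrow N$ is surjective.
\end{lemma}

\begin{proof}
Taking the wedge product with $y_j$ gives a map of exact sequences
$$\xymatrix{
0\ar[r]&F'\ar[r]\ar[d]&F\otimes \I_Z\ar[r]\ar[d]&\OO_X\ar[r]\ar[d]&0\\
0\ar[r]&\I_{\Gamma}(H)\ar[r]&\I_Z^2(H)\ar[r]&\OO_X\ar[r]&0.
}$$
By Lemma \ref{basis}, the right vertical arrow is an isomorphism at $x_j$ and zero at the other points. The coboundary of the first row identifies $H^0(\OO_X)$ with $A$. The formula therefore holds, with $a_i$ and $m_i$ the coboundaries of suitable generators of $\CC_{x_i}$.

By Serre duality, $m_i$ is the linear form on $\Ext^1(\I_{\Gamma}(H),\OO_S)$ that sends an extension to its local class at $x_i$. By (\ref{seqG}), the non-split extensions are the sheaves $E/\OO_S\cdot s_{\gamma}$. The local class vanishes if and only if this sheaf is not locally free at $x_i$, that is, if and only if $s_{\gamma}(x_i)=0$. By (\ref{resid}) this happens only for $[\gamma]=[\gamma_i]$. So the $m_i$ are pairwise independent.

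The cokernel of $V^{\vee}\otimes M\rightarrow N$ lies in $H^2(\Q_U^{\vee}(1))$. Since $U$ is not a plane, the dual of (\ref{QK}) gives a generically surjective map $\K_U^{\oplus 2}\rightarrow \Q_U^{\vee}(1)$. Hence this group vanishes.
\end{proof}

\begin{proposition}\label{cohom}
The ideal sheaf of $U$ in $W$ has the following properties.
\begin{enumerate}
\item All cohomology groups of $\I_U(2)$ and of $\I_U\otimes \K(2)$ vanish.
\item The sheaves $\I_U\otimes \K$, $\I_U(1)$, $\I_U\otimes \K(1)$ have cohomology only in degree two. It equals $A$, $M$, $N$, of dimension $5$, $2$, $1$ respectively.
\item The only nonzero cohomology group of $\I_U$ is $H^3(\I_U)=\CC$.
\item One has $h^0(\I_U(3))\leq 8$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (3), and part (2) for $\K$ and $\OO(1)$, follow directly from (\ref{push}). For the remaining bundles $\mathcal E$ in (\ref{table}) we know that $H^3(\I_U\otimes \mathcal E)=H^4(\I_U\otimes \mathcal E)=0$. If $H^1(\I_U\otimes \mathcal E)=0$ as well, then $h^0+h^2=\chi(\I_U\otimes \mathcal E)$. In view of (\ref{table}), parts (1) and (4) therefore reduce to the surjectivity of $H^0(W,\mathcal E)\rightarrow H^0(\mathcal E_U)$ for $\mathcal E=\OO(2)$, $\K(2)$ and $\OO(3)$.

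\vskip 3pt

\noindent\emph{The bundle $\OO(2)$.} The kernel of the surjection $\Sym^2E\rightarrow \I_{\Gamma}^2(2H)$ is reflexive. Outside $\Gamma$ it is the quotient of $E^{\oplus 2}$ by the section $(s_{\gamma'},-s_{\gamma})$, so by the proof of Proposition \ref{maps} it is isomorphic to $G$. Now $H^1(G)=0$, since (\ref{BN}) gives $H^1(E)=H^1(C_{\gamma})=0$. By Proposition \ref{basic} (3), the map $H^0(E)^{\otimes 2}\rightarrow H^0(\OO_U(2))$ is onto. It factors through $H^0(\OO_U(1))^{\otimes 2}$, as required.

\vskip 3pt

\noindent\emph{The bundle $\K(2)$.} Consider the exact sequence
\begin{equation}\label{kos}
V\otimes \K_U\longrightarrow \textstyle\bigwedge^2V\otimes \OO_U(1)\longrightarrow \Q_U^{\vee}(2)\longrightarrow 0,
\end{equation}
in which the first map is $w\otimes k\mapsto \sum_j(e_j\wedge w)\otimes (y_j\wedge k)$. The image of this map has no $H^2$. So $H^1(\Q_U^{\vee}(2))$ is a quotient of the cokernel of
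$$V\otimes A\longrightarrow \textstyle\bigwedge^2V\otimes M,\qquad w\otimes a_i\longmapsto (e_i\wedge w)\otimes m_i.$$
For $i\neq j$, the image contains both $(e_i\wedge e_j)\otimes m_i$ and $(e_i\wedge e_j)\otimes m_j$. As $m_i$ and $m_j$ span $M$, we conclude that
\begin{equation}\label{Qvan}
H^1(\Q_U^{\vee}(2))=0.
\end{equation}
Hence $V^{\vee}\otimes H^0(\OO_U(2))\rightarrow H^0(\K_U(2))$ is onto. Together with the previous case, this proves (1).

\vskip 3pt

\noindent\emph{The bundle $\OO(3)$.} Tensoring (\ref{kos}) with $\K_U$ and using Lemma \ref{mult}, we get surjections
$$\textstyle\bigwedge^2V\otimes V^{\vee}\otimes M\longrightarrow \bigwedge^2V\otimes N\longrightarrow H^1(\Q_U^{\vee}\otimes \K_U(2)).$$
Their composition factors through $V^{\vee}\otimes H^1(\Q_U^{\vee}(2))$, so the last group vanishes by (\ref{Qvan}). Thus $V^{\vee}\otimes H^0(\K_U(2))$ maps onto $H^0(\K_U\otimes \K_U(2))$, and hence onto its direct summand $H^0(\OO_U(3))$. This proves (4).

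\vskip 3pt

\noindent\emph{The bundle $\K(1)$.} By (1) and the tautological sequence, $H^0(\I_U\otimes \K(1))=0$ and $H^1(\I_U\otimes \K(1))\cong H^0(\I_U\otimes \Q(2))$. By (\ref{QK}), the latter space injects into $H^0(\I_U\otimes \K(2))^{\oplus 2}=0$. Finally $\dim N=30-29=1$.
\end{proof}

\section{Moduli of surfaces of degree $21$ in the del Pezzo fourfold}

Let $\hF$ be the irreducible $21$-dimensional moduli space of triples $[S,H,E]$, where $[S,H]\in \F_{22}$ and $E$ is a stable bundle with $v(E)=(3,1,7)$. The results above apply to the geometric generic point of $\hF$. The construction of $U$, together with its cohomological properties, therefore extends over a dense open subset of $\hF$, which we shrink whenever necessary.

\begin{definition}
We fix the pair $(V,\Pi)$. We denote by $\hh$ the family of all surfaces $U\subseteq W$ obtained from a point of this open subset of $\hF$ and an isomorphism $H^0(F\otimes \I_Z)\cong V^{\vee}$ that identifies the two pencils of skew forms.
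\end{definition}

A very general $U$ determines the data it comes from. Indeed, $S$ is the minimal model of $U$ and has no non-trivial automorphisms, while $E$ is the universal extension (\ref{seqG}) of $\pi_*\OO_U(1)$. Thus $\hh$ is birationally an $\Aut(W)$-torsor over $\hF$. By (\ref{aut}), it is irreducible of dimension $29$.

\subsection{A sheaf of rank two.}
Let $U\in \hh$ be general. By Proposition \ref{cohom} and Serre duality, $\Ext^1(\I_U(3),\OO_W)$ is one-dimensional. Let
\begin{equation}\label{serre}
0\longrightarrow \OO_W\longrightarrow \R\longrightarrow \I_U(3)\longrightarrow 0
\end{equation}
be the non-split extension. We denote by $W^{\circ}$ the open set on which the torsion free sheaf $\R$ is locally free.

\begin{lemma}\label{R}
The complement of $W^{\circ}$ has dimension at most one. No nonzero section of $\R$ vanishes along a divisor of $W^{\circ}$, and $\R$ is simple.
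\end{lemma}

\begin{proof}
Since $H^1(\omega_W)=H^2(\omega_W)=0$, the class of (\ref{serre}) corresponds to a nonzero section of $\mathcal{E}xt^1(\I_U,\omega_W)=\omega_U$. On $U\setminus D=S\setminus (Z\cup X)$ this section is a symplectic form, so it vanishes nowhere. By Serre's criterion, $\R$ is locally free outside the curve $D$.

As $U$ is integral, $H^0(W^{\circ},\I_U(2))=H^0(W,\I_U(2))=0$. Hence $H^0(W^{\circ},\R(-1))=0$. Since $\Pic(W)=\mathbb Z\cdot \OO(1)$, this proves the second statement. As $c_1(\R)=3$, it also shows that $\R$ is slope stable, and therefore simple.
\end{proof}

Choose an isomorphism $N\cong \CC$. The multiplication $V^{\vee}\otimes M\rightarrow N$ then becomes a linear map $\mu\colon M\rightarrow V$.

\begin{lemma}\label{mu}
One has $e_i\in \mu(m_i)^{\perp}$ for all $i$, and $\mu$ is injective.
\end{lemma}

\begin{proof}
For $y,y'\in V^{\vee}$, the composition of $y\wedge -\colon \K\rightarrow \OO(1)$ with $y'\colon \OO(1)\rightarrow \K(1)$ is the class of $y\otimes y'$ in $\Hom(\K,\K(1))=H^0(\K\otimes \K)$. It sends $a_i$ to $y(e_i)\,y'(\mu(m_i))$. By (\ref{KK}), it follows that $\omega(e_i,\mu(m_i))=0$ for all $\omega\in \Pi$.

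The map $\mu$ is nonzero by Lemma \ref{mult}. Suppose that for general $E$ its image is a line $\CC m$. The basis $e_1,\ldots,e_5$ is not contained in $m^{\perp}$, so $\mu(m_i)=0$ for some $i$. This index is unique, because the $m_i$ are pairwise independent. We have then singled out one point of $q^{-1}(E)$, which contradicts the irreducibility of $\Sigma$.
\end{proof}

We use $\mu$ to regard $M$ as a subspace of $V$. By Lemma \ref{mult}, multiplication embeds $A$ in $V\otimes M$ as the subspace
\begin{equation}\label{A}
A=\langle e_1\otimes m_1,\ldots,e_5\otimes m_5\rangle.
\end{equation}
By Lemma \ref{mu}, this subspace lies in the kernel of the contraction $V\otimes M\rightarrow \Pi^{\vee}$. The contraction is surjective for every plane $M$, since the nonzero forms in $\Pi$ have one-dimensional kernels. So $\bb$ is indeed a $\Gr(5,8)$-bundle over $\Gr(2,V)$, and we obtain an $\Aut(W)$-equivariant rational map
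$$\beta\colon \hh\dashrightarrow \bb,\qquad \beta(U):=(M,A).$$

\begin{proposition}\label{recon}
Up to isomorphism, the sheaf $\R$ depends only on the point $b=\beta(U)$.
\end{proposition}

\begin{proof}
By \cite[Section 6.1]{Ku}, the bundles
$$\OO,\ \ \K,\ \ \OO(1),\ \ \K(1),\ \ \OO(2),\ \ \K(2)$$
form a full exceptional collection on $W$. It is strong by the vanishing recalled in \S\ref{sec:W}. Let $\mathcal T$ be their direct sum. By Bondal's theorem \cite{Bo}, the functor $R\Gamma(W,\mathcal T\otimes -)$ is an equivalence from $D^b(W)$ to the bounded derived category of finite-dimensional $\mathrm{End}(\mathcal T)$-modules.

We apply this functor to $\R(-3)$, which is an extension of $\I_U$ by $\omega_W$. The coboundary $H^3(\I_U)\rightarrow H^4(\omega_W)$ is an isomorphism, since the extension is non-split. So $\R(-3)$ has no cohomology. For each of the other five summands $\mathcal E$ of $\mathcal T$, the bundle $\mathcal E\otimes \omega_W$ has no cohomology, by Serre duality and exceptionality. Proposition \ref{cohom} now shows that $R\Gamma(W,\mathcal T\otimes \R(-3))$ is the single module $A\oplus M\oplus N$, placed in degree two.

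We have $\Hom(\K,\OO(1))=V^{\vee}=\Hom(\OO(1),\K(1))$, and by (\ref{KK}) the compositions of these maps span $\Hom(\K,\K(1))$. The module structure is therefore determined by the maps $V^{\vee}\otimes A\rightarrow M$ and $V^{\vee}\otimes M\rightarrow \CC$. These are the contractions given by $A\subseteq V\otimes M$ and $M\subseteq V$.
\end{proof}

We write $\R_b$ for this sheaf. The proof shows that $\R_b$ is defined over any field extension of $\CC$ over which $b$ is defined.

\begin{proof}[Proof of Theorem \ref{bundle}]
By Proposition \ref{recon}, for each $U\in \beta^{-1}(b)$ the sheaf $\I_U(3)$ is the cokernel of a section of $\R_b$. This section determines $U$. It is in turn determined by $U$ up to a scalar, because the extension (\ref{serre}) is unique and $\R_b$ is simple. Thus $\beta^{-1}(b)$ is identified with a constructible subset of $\PP H^0(\R_b)$. By Proposition \ref{cohom} (4), this projective space has dimension at most $8$. Since $\dim \hh=29$ and $\dim \bb=21$, the map $\beta$ is dominant, and its general fiber is dense in $\PP H^0(\R_b)\cong \PP^8$.
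\end{proof}

\subsection{Marked points.}
We denote by $\hh_4$ the variety of tuples $(U,w_1,\ldots,w_4)$ with $U\in \hh$ and $w_j\in U$.

\begin{proposition}\label{four}
The map $\hh_4\dashrightarrow \bb\times W^4$ sending $(U,w_1,\ldots,w_4)$ to $(\beta(U),w_1,\ldots,w_4)$ is birational.
\end{proposition}

\begin{proof}
Fix a general $b\in \bb$, and consider the incidence variety
$$J:=\bigl\{([s],w_1,\ldots,w_4)\in \PP H^0(\R_b)\times (W^{\circ})^4:\ s(w_1)=\cdots=s(w_4)=0\bigr\}.$$
By Lemma \ref{R}, every fiber of $J\rightarrow \PP^8$ has dimension at most $8$. By Theorem \ref{bundle}, the general fiber is the irreducible variety $(U\cap W^{\circ})^4$ for some $U\in \beta^{-1}(b)$. So $J$ has dimension $16$ and has exactly one component $J_0$ of this dimension. This component is birational to the fiber of $\hh_4$ over $b$.

The fibers of $J\rightarrow (W^{\circ})^4$ are cut out in $\PP^8$ by $8$ linear equations, so they are non-empty linear spaces. As $W^4$ has dimension $16$, the general fiber is a single point, which lies on $J_0$. Hence $J_0\rightarrow W^4$ is birational.
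\end{proof}

To mark a fifth point, we introduce the variety
$$\bb':=\bigl\{(M,A,[e\otimes m]):\ (M,A)\in \bb,\ \ 0\neq e\otimes m\in A\bigr\}.$$
The $e_i$ form a basis of $V$ and the $m_i$ are pairwise independent. So the only decomposable tensors in (\ref{A}) are the multiples of the five tensors $e_i\otimes m_i$. Hence the fiber of $\bb'\rightarrow \bb$ over $\beta(U)$ is naturally the set $X=\{x_1,\ldots,x_5\}$.

\begin{proposition}\label{cover}
The variety $\bb'$ is irreducible and rational.
\end{proposition}

\begin{proof}
Let $\Theta\subseteq \PP(V)\times \PP(V)$ be the locus of pairs $([e],[m])$ with $e\in m^{\perp}$. It is defined by two equations, so its components have dimension at least $6$. Its projection to the second factor is a Zariski locally trivial $\PP^2$-bundle outside a conic, and the preimage of the conic has dimension $4$. So $\Theta$ is irreducible and rational.

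Given a point of $\Theta$, the planes $M$ containing $m$ form a $\PP^3$. Given $M$, the spaces $A$ containing $e\otimes m$ form a $\Gr(4,7)$. Thus $\bb'$ is a tower of Grassmann bundles of vector bundles over $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\hh_4'$ be the variety of tuples $(U,x,w_1,\ldots,w_4)$, where $(U,w_1,\ldots,w_4)\in \hh_4$ and $x\in X$. By Proposition \ref{four} it is birational to $\bb'\times W^4$, which is rational by Proposition \ref{cover}. Consider the map
\begin{equation}\label{final}
\hh_4'\dashrightarrow \F_{22,5},\qquad (U,x,w_1,\ldots,w_4)\longmapsto [S,H,x,\pi(w_1),\ldots,\pi(w_4)].
\end{equation}
For a fixed very general $S$, the pairs $(E,x)$ fill a dense open subset of $\Sigma$, and $p\colon \Sigma\rightarrow S$ is dominant by Proposition \ref{sigma}. The points $\pi(w_j)$ vary freely on $S$. Hence (\ref{final}) is dominant and $\F_{22,5}$ is unirational. Forgetting points, we find that $\F_{22,n}$ is unirational for all $n\leq 5$.

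For $n\geq 6$, the Kodaira dimension of $\F_{22,n}$ is non-negative by \cite[Theorem 1.3]{Ma}, so this space is not even uniruled.
\end{proof}

\subsection{The quotient by the automorphism group.}
The rationality statement requires one more fact.

\begin{lemma}\label{free}
The stabilizer in $\Aut(W)$ of a general point of $\bb$ is trivial.
\end{lemma}

\begin{proof}
By (\ref{CG}) and (\ref{aut}), the group $\Aut(W)$ has an open orbit on $\Gr(2,V)$. The stabilizer of a general plane $M$ is therefore $2$-dimensional. It acts on the threefold
$$\Theta_M:=\{([e],[m])\in \Theta:\ m\in M\},$$
which is a $\PP^2$-bundle over $\PP(M)$. By (\ref{A}) and the dominance of $\beta$, a general $A\in \Gr(5,8)$ meets $\Theta_M$ in exactly five points and is spanned by them. The image of $\Theta_M$ in $\PP(V)$ under the first projection is irreducible and contains a basis, so the action on $\Theta_M$ is faithful.

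Let $g\neq 1$ stabilize $M$. In a $g$-invariant set of five points of $\Theta_M$, either all points are fixed, or one point is the image of another. Such sets form a family of dimension at most $12$. Letting $g$ vary, we see that the spaces $A$ with non-trivial stabilizer and of the form (\ref{A}) depend on at most $14$ parameters, whereas $\dim \Gr(5,8)=15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat}]
We first note that $\hF$ is birational to $\F_{22,1}$. Let $S$ have Picard number one. Since $3$ and $7$ are coprime, $\hS$ is a fine moduli space and has the same transcendental Hodge lattice as $S$, see \cite{M1}. It is thus a Fourier--Mukai partner of $S$, with Picard group generated by a class of degree $42$. By \cite{O}, the surface $S$ has exactly two Fourier--Mukai partners, counting $S$ itself. The rational self-map $S\mapsto \hS$ of $\F_{22}$ preserves these two-element classes. It is therefore generically finite, hence dominant. So it is surjective on a very general class, and thus birational. Consequently $[S,H,E]\mapsto [\hS,E]$ is a birational map from $\hF$ to $\F_{22,1}$.

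By (\ref{aut}), the group $\Aut(W)$ is a rational variety of dimension $8$, and its torsors over any extension field of $\CC$ are trivial. By Lemma \ref{free}, the rational quotient map $\bb\dashrightarrow \bb/\Aut(W)$ has a rational section. Let $\bb_0\subseteq \bb$ be its image. Then $\bb_0$ meets every invariant dense open subset of $\bb$, and $\bb$ is birational to $\bb_0\times \Aut(W)$, hence to $\bb_0\times \PP^8$.

Since $\beta$ is equivariant, $\hF$ is birational to $\beta^{-1}(\bb_0)$. At the generic point $b$ of $\bb_0$, the sheaf $\R_b$ is defined over $\CC(\bb_0)$. By Theorem \ref{bundle}, the variety $\beta^{-1}(\bb_0)$ is then also birational to $\bb_0\times \PP^8$. We conclude that $\F_{22,1}$ is birational to $\bb$, which is rational.

Finally, let $\bb_0'\subseteq \bb'$ be the preimage of $\bb_0$. The product $\bb_0'\times \PP^8$ is birational to $\bb'$, so it is rational. The quotient $\hh_4'/\Aut(W)$ is birational to $\bb_0'\times W^4$, and is therefore rational as well. It parametrizes a surface $[S,H]$, a point of $\Sigma$ and four points of $S$. The map to $\F_{22,5}$ induced by (\ref{final}) thus has degree $\deg(p)=5$.
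\end{proof}

\end{document}
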